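\documentclass[aps,prd,twocolumn,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\eps}{\epsilon}
\newcommand{\bw}{\bar w}

\begin{document}
\title{Spin effects in comparable-mass black hole binaries from linear perturbation theory:\\ all $\ell=m$ modes at next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin effects computed with point-particle black hole perturbation theory (ppBHPT) have been observed to follow numerical relativity (NR) for mass ratios $q\gtrsim5$ and primary spins $\chi\lesssim0.5$. The agreement is approximate, because adiabatic waveforms omit couplings between spin and mass ratio. Here we derive such couplings from linear perturbation theory itself. For a quasi-circular binary with an aligned Kerr primary and a non-spinning secondary, we show that adiabatic data and the first-order redshift determine the amplitude of every $\ell=m$ mode, at any mass ratio, through next-to-leading post-Newtonian (PN) order in each power of the spin. We give one closed formula for all $\ell$. It is complete through fourth order in spin, and it holds at higher orders up to multipoles tidally induced on the primary. The formula extends the known spin dependence of all modes with $\ell=m\geq4$ from 3.5PN to 4PN order. It also yields an NR--ppBHPT hybrid with no fitted parameters, whose spin-dependent amplitude error at fixed frequency is of relative order $v^7$ instead of $v^3$ in the orbital velocity $v$.
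\end{abstract}

\maketitle

\noindent\textbf{\textit{Introduction}: }
Numerical relativity (NR) and point-particle black hole perturbation theory (ppBHPT) approach the binary problem from opposite ends of the mass-ratio range. Their domains overlap more than one might expect. Without spin, the first post-adiabatic correction already gives accurate comparable-mass inspirals~\cite{vdMP,Wardell}. With spin, ppBHPT waveforms can be calibrated to NR using parameters that depend weakly on the primary's spin $\chi$~\cite{Rink}. Islam, Khanna and Field~\cite{IKF} isolated the spin dependence by dividing each mode amplitude by its non-spinning counterpart. They found that these \textit{spin-enhancement factors} nearly coincide in NR and adiabatic ppBHPT, for the $(2,2)$, $(3,3)$ and $(4,4)$ modes. They also proposed a hybrid of non-spinning NR and adiabatic spin effects for $q=m_1/m_2\gtrsim5$ and $\chi\lesssim0.5$.

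Going beyond that range requires the couplings between spin and mass ratio. Current self-force models take the second-order terms for a rapidly spinning primary from post-Newtonian (PN) theory~\cite{Honet}. There, the spin terms of the mode amplitudes are known through 3.5PN order~\cite{HMK}. Formulas valid for every $\ell$ exist at relative 1PN order without spin~\cite{DIN} and at leading spin-orbit order~\cite{Pan}. Siemonsen, Steinhoff and Vines~\cite{SSV} obtained the modes to all orders in spin, but only at leading PN order, and left the next order open. Waveforms to all orders in spin are also available for weak scattering~\cite{Aoude}.

In this paper, we obtain the next-to-leading order (NLO) for all $\ell=m$ modes of a binary with an aligned Kerr primary and a non-spinning secondary. We do so by constructing an explicit map from linear perturbation theory to arbitrary mass ratio. The idea that Poincar\'e symmetry and polynomial mass dependence promote test-body data to two-body results comes from work on conservative scattering~\cite{VSB,Damour}. Siemonsen and Vines~\cite{SV} related it to the Kerr redshift at NLO. We apply it to the radiative moments of a bound orbit. All results are analytic, and we report no new comparison with NR.

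\noindent\textbf{\textit{Methodology and power counting}: }
We set $G=c=1$, $M=m_1+m_2$, $y=m_2/M$, $X=1-y$, $\nu=Xy$ and $\delta=X-y$. The primary has spin $S=m_1a$ along the $z$ axis, with $a=\chi m_1$. From the orbital frequency $\Omega$ we form
\begin{equation}
v=(M\Omega)^{1/3},\quad r_0=\frac{M}{v^2},\quad \alpha=\frac{a}{r_0},\quad \eps=a\Omega=\alpha v .
\end{equation}
As in Ref.~\cite{SSV}, we expand in $v$ at fixed $\alpha$ and treat each coefficient as a power series in $\alpha$. Orders $v^0$ and $v^1$ contain the leading terms of even and odd order in spin. Orders $v^2$ and $v^3$ contain the NLO terms. A term $\alpha^nv^p$ has relative PN order $n+p/2$, and the $(\ell,\ell)$ mode itself starts at $(\ell-2)/2$ PN order. Nothing below requires $y\leq1/2$.

We use the standard description of the bodies by worldline actions carrying the Kerr multipoles~\cite{LS,Vines}, in harmonic gauge and dimensional regularization. Two of its properties are essential. It is Poincar\'e covariant, and at fixed $a$ each power of $G$ brings one factor of $m_1$ or $m_2$. We leave out horizon effects, which change the amplitudes only beyond relative 5PN order.

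Let $w=x^1-ix^2$, and let $I_\ell$ be the source mass moment contracted with $\ell$ copies of $\nabla w$, so that $I_\ell=\sum_im_iw_i^\ell$ in Newtonian theory. The mode amplitude is~\cite{Blanchet,HMK}
\begin{equation}
A_{\ell\ell}=\mathcal{A}_\ell\,(1+\pi\ell v^3)\,|H_\ell|,\qquad H_\ell=\frac{I_\ell}{\nu Mr_0^\ell}.
\label{eq:amp}
\end{equation}
Here $\mathcal{A}_\ell\propto\nu Mv^\ell$ is independent of spin, and $\pi\ell v^3$ is the tail. With $H_\ell$ known through $v^3$, the first omitted spin terms are $\alpha v^5$ and $\alpha^2v^4$. The spin-enhancement factor at fixed frequency is therefore
\begin{equation}
\mathcal{R}^{\rm amp}_{\ell\ell}=\left|\frac{H_\ell(y,\alpha)}{H_\ell(y,0)}\right|
\end{equation}
through relative 3PN order, whenever the denominator is nonzero.

\noindent\textbf{\textit{Mapping ppBHPT to comparable masses}: }
At $t=0$ we place the bodies on the $x^1$ axis at $w_1<0<w_2$, and define
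\begin{equation}
\rho=w_2-w_1,\quad R=\sqrt{\rho^2-a^2},\quad \Theta=\arctan\frac aR .
\end{equation}
The map has three ingredients, each derived in the Supplemental Material.

First, we split the stress-energy pseudotensor as $\tau_1+\tau_2+\tau_{12}$. The first two pieces are the flat-space sources of a Kerr black hole and a point mass on their actual worldlines. Their moments through $v^3$ are
\begin{align}
I_\ell^{(1)}&=m_1w_1^\ell\left[E_\ell+(b_\ell+d_\ell\eps)\,\Omega^2w_1^2\right],\nonumber\\
I_\ell^{(2)}&=m_2w_2^\ell\left[1+b_\ell\,\Omega^2w_2^2\right],
\label{eq:onebody}
\end{align}
where
\begin{gather}
E_\ell=1+\frac{2\ell}{\ell+1}\eps+\kappa_\ell\eps^2+\frac{\ell\lambda_\ell}{\ell+1}\eps^3,\nonumber\\
b_\ell=\tfrac32-\kappa_\ell,\qquad d_\ell=\ell+2-3\lambda_\ell,\\
\kappa_\ell=\frac{\ell^2(\ell+9)}{2(\ell+1)(2\ell+3)},\quad
\lambda_\ell=\frac{\ell^2(\ell+4)}{(\ell+2)(2\ell+3)}.\nonumber
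\end{gather}

Second, the interaction $\tau_{12}$ starts at order $v^2$. At NLO it is therefore proportional to $m_1m_2$ and at most linear in the velocities. Covariance and energy conservation then give
\begin{equation}
I_\ell^{(12)}=\sum_{k=0}^{\ell}\binom{\ell}{k}w_1^{\ell-k}\left[N_k+\frac{2\ell}{\ell+1}\Omega\,\sigma_k\right].
\label{eq:transfer}
\end{equation}
The quantities $N_k$ and $\sigma_k$ are moments of $\tau_{12}$ in the frame where the primary is momentarily at rest at the origin. Each equals $m_1m_2$ times a function of $(\rho,a,\Omega)$ that \textit{does not depend on the masses}. They can thus be read off in the limit $m_2\to0$. For $k\geq2$ they follow from the Teukolsky modes $(k,k)$ and $(k+1,k)$. For $k=1$ they follow from the $(2,1)$ mode and the vanishing of the mass dipole. For $k=0$ they follow from the geodesic energy and angular momentum.

Third, the positions $w_1$ and $w_2$ are the stationary point, at fixed $\Omega$, of
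\begin{align}
\mathcal{L}={}&-\frac{m_1}{\gamma_1}-\frac{m_2}{\gamma_2}+m_1\eps(\gamma_1-1)-\frac{m_1m_2(m_1+m_2\,g)}{2R^2}\nonumber\\
&+\frac{m_1m_2}{R\sqrt{\gamma_1\gamma_2}}\,\frac{1+V^2-2aV/\rho}{(1-V^2)^{3/4}} .
\label{eq:lag}
\end{align}
Here $\gamma_i=(1-\Omega^2w_i^2)^{-1/2}$, and $V=\Omega\rho/(1-\Omega^2w_1w_2)$ is the relative speed. Covariance and Kerr geodesics fix everything in $\mathcal{L}$ except the function $g(a/R,\eps)$. This function is algebraically related to the first-order redshift in Kerr.

Equations~\eqref{eq:onebody}--\eqref{eq:lag} establish our first result. \textit{At every mass ratio and every order in spin, the NLO amplitude of each $\ell=m$ mode is determined by adiabatic data and the first-order redshift.} No second-order perturbation is needed. Moreover, $g$ only rescales $w_1$ and $w_2$ by a common factor. The ratios $H_\ell/H_2^{\ell/2}$ are therefore fixed by adiabatic data alone.

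\noindent\textbf{\textit{Closed form for the mode amplitudes}: }
The perturbation problem can be solved for all $k$ at once. We find
\begin{align}
\frac{N_k}{m_1m_2}={}&-\frac{\rho^k}{R}\left[1-2\eps+2k\Omega R\,\Theta+\frac{4\eps}{k+1}\right]\nonumber\\
&+\delta_{k0}\left[\frac{2\eps}{R}-\frac{(1-2\eps)\rho^2}{R^3}\right]\nonumber\\
&+\delta_{k1}\left[2\rho\,\Omega\,\Theta-\frac{\eps a^2\rho}{3R^3}\right],\nonumber\\
\frac{\sigma_k}{m_1m_2}={}&-\frac{2a}{R}\,\delta_{k0}.
\label{eq:Nk}
\end{align}
These expressions omit only the multipoles tidally induced on the primary, which cannot enter before order $a^5$.

We insert them into Eq.~\eqref{eq:transfer} and carry out the binomial sums. In the terms that are already of order $v^3$ we may use $m_1\rho=Mw_2$, $m_2\rho=-Mw_1$ and $m_2\rho/R^3=-\Omega^2w_1$. This gives our second result, valid through $v^3$ for every $\ell\geq2$:
\begin{widetext}
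\begin{align}
I_\ell=(1-2\ell M\Omega\,\Theta)\bigg\{&m_2w_2^\ell\left[1+b_\ell\Omega^2w_2^2-\frac{m_1(1-2\eps)}{R}\right]
-\frac{4m_1m_2\,\eps}{\ell+1}\,\frac{w_2^{\ell+1}-w_1^{\ell+1}}{\rho R}\nonumber\\
&+m_1w_1^\ell\left[E_\ell+\frac{\ell\eps^3}{3}+(b_\ell+d_\ell\eps)\Omega^2w_1^2
-\frac{m_2}{R}\left(\frac{(1-2\eps)\rho^2}{R^2}+2\eps\,\frac{\ell-1}{\ell+1}\right)\right]\bigg\}.
\label{eq:main}
\end{align}
The published redshift~\cite{BDG} gives $g=1+2a^2/R^2-a^4/R^4-\eps\,(5+6a^2/R^2)+O(a^5)$. Through fourth order in spin, the stationary point of Eq.~\eqref{eq:lag} is then
\begin{align}
\frac{\rho^2}{r_0^2}={}&1+\alpha^2-\frac{4+2y}{3}\eps
+v^2\left[-2+\frac{2\nu}{3}+\frac{2+2y-13y^2}{9}\alpha^2+2y\alpha^4\right]\nonumber\\
&+\eps v^2\left[\frac{12+14y+38y^2-10y^3}{9}+\frac{4-210y+246y^2-202y^3}{81}\alpha^2\right],
\label{eq:rho}\\
\frac{w_2}{\rho}={}&1+\frac{w_1}{\rho}=\frac{X(1+\eps)}{1+X\eps}
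+\nu v^2\left[-\frac{\delta\alpha^2}{2}+\eps\left(2-4y+y^2+\frac{\delta(1-4y)}{2}\alpha^2\right)\right].
\label{eq:w2}
\end{align}
Higher orders of $g$ can be read from the redshift of Ref.~\cite{KOW} using Eq.~\eqref{eq:dz} below. For $\ell=2$, Eqs.~\eqref{eq:main}--\eqref{eq:w2} give
\begin{align}
H_2={}&1+\alpha^2+\frac{\eps}{3}\left(-4+2y+4y\alpha^2\right)
+v^2\left[\frac{55\nu-107}{42}+\frac{8-182y-60y^2}{63}\alpha^2+\frac{19+y+85y^2}{42}\alpha^4\right]\nonumber\\
&+\eps v^2\left[\frac{-160+45y+244y^2-132y^3}{63}+\frac{-2168+3198y-3429y^2-895y^3}{567}\alpha^2\right].
\label{eq:H2}
\end{align}
\end{widetext}

\noindent\textbf{\textit{Comparison with known PN waveforms}: }
No comparable-mass amplitude was used as input, so existing results provide independent tests. The terms of Eq.~\eqref{eq:H2} up to 3.5PN order agree with Ref.~\cite{HMK}, including their dependence on mass ratio. For $H_3$, the coefficients of $\eps v^2$ and $\alpha^2v^2$ are $-183/160$ and $-1$ at $y=1/2$. At $y=1$ they are $-43/10$ and $7$. For $H_4$ at $y=1/2$, the coefficient of $\eps v^2$ is $4613/5280$. These values also agree with Ref.~\cite{HMK}.

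The arctangent can be tested in the limit $y=0$. We combine the cubic term of Eq.~\eqref{eq:H2} with the $(2,1)$, $(3,3)$ and $(3,1)$ amplitudes of Ref.~\cite{Pan}, and expand the flux in the inverse Boyer-Lindquist radius. The 4.5PN cubic-in-spin coefficient is $-12731/168$, which matches the circular limit of Ref.~\cite{Castillo}.

The first new terms appear at 4PN order. Writing $[\,\cdot\,]$ for the coefficient of a monomial, we have
\begin{align}
[\alpha^2v^2]H_4=\tfrac{1}{990}\big(&{-4901}+6025y+15010y^2\nonumber\\
&-20178y^3-6531y^4\big),\\
[\eps v^2]H_5=\tfrac{2}{819}\big(&4424-28693y+76251y^2\nonumber\\
&-109795y^3+91595y^4\nonumber\\
&-58779y^5+16621y^6\big).
\end{align}
The normalization is $H_\ell\to c_\ell\equiv X^{\ell-1}+(-1)^\ell y^{\ell-1}$ at low frequency. For general $\ell$, Eq.~\eqref{eq:main} gives all spin terms of the amplitude through $(\ell+4)/2$ PN order. This exceeds 3.5PN for every $\ell\geq4$. To our knowledge, the cubic and quartic NLO amplitude terms at finite mass ratio have not been published for any $\ell$.

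\noindent\textbf{\textit{A corrected NR--ppBHPT hybrid}: }
We can now quantify the error made by multiplying a non-spinning amplitude by the adiabatic spin-enhancement factor at the same frequency. By Eq.~\eqref{eq:H2}, the $(2,2)$ mode misses the relative correction $2y\eps/3$, of order $y\chi v^3$. For odd $\ell$ the product fails as $q\to1$. The non-spinning mode vanishes there, whereas $H_3\simeq3\eps/8$ does not.

An additive combination avoids both problems. Let $\hat A=\pm A_{\ell\ell}/\mathcal{A}_\ell$ carry the sign of $H_\ell$. We evaluate the test-mass amplitude at the same $v$ and at spin $X\chi$, so that $\alpha$ is unchanged, and set
\begin{align}
\hat A^{\rm hyb}={}&\hat A^{\rm NR}(q,0)+c_\ell\left[\hat A^{\rm BHPT}(X\chi)-\hat A^{\rm BHPT}(0)\right]\nonumber\\
&+(1+\pi\ell v^3)\left[\Delta_\ell(y)-c_\ell\,\Delta_\ell(0)\right],
\label{eq:hyb}
\end{align}
where $\Delta_\ell(y)=H_\ell(y,\alpha)-H_\ell(y,0)$. This hybrid equals NR at $\chi=0$ and equals the strong-field Teukolsky amplitude as $y\to0$. By Eq.~\eqref{eq:amp}, its PN expansion contains the correct spin terms through relative 3PN order at every mass ratio. The error in $\hat A$ is therefore $O(y\chi v^7)$ at fixed $\chi$, compared with $O(y\chi v^3)$ for the uncorrected product.

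Equation~\eqref{eq:hyb} applies during the inspiral and at fixed frequency. Reference~\cite{IKF} compares waveforms at fixed time to merger, which also involves the phasing. We derive no new phase coefficients, but a known one helps to explain the small dephasing found there. At a time $T$ before merger, the leading spin-orbit phase is~\cite{Blanchet}
\begin{equation}
\phi_{\rm SO}=-\frac{X\chi\,(113X+75y)}{64\nu}\left(\frac{\nu T}{5M}\right)^{1/4}.
\end{equation}
Its ratio to the ppBHPT value for the same $m_1$, $m_2$ and $T$ is $(1-38y/113)(1-y)^{-1/4}$. This ratio has its minimum at $y=13/38$ and lies between $0.982$ and $1$ for all $q\geq1$.

\noindent\textbf{\textit{Concluding remarks}: }
We have shown that linear perturbation theory contains the full NLO spin dependence of the $\ell=m$ amplitudes, with no restriction on the mass ratio, and we have given that dependence in closed form. The result is a PN statement. Its accuracy in the last orbits before merger remains to be measured against NR. The 4PN spin-orbit term of the $(3,3)$ mode lies one order beyond our calculation. Modes with $m<\ell$, products of the two spins, precession and eccentricity are natural extensions.

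\appendix
\section*{Supplemental Material}

\noindent\textbf{\textit{One-body moments}: }
The mass moment of a conserved source is its contraction with the regular even-parity solution of the linearized vacuum equations, in any gauge~\cite{Ross}. Thus $I_\ell=\int\tau^{\mu\nu}\psi_{\mu\nu}\,d^3x$, with frequency $\omega=\ell\Omega$. In Regge-Wheeler gauge,
\begin{align}
\psi=e^{i\omega t}\frac{w^\ell}{r^\ell}\big[&\mathsf{H}(dt^2+dr^2)+2\mathsf{H}_1dt\,dr\nonumber\\
&+\mathsf{K}\,r^2(d\theta^2+\sin^2\theta\,d\varphi^2)\big].
\end{align}
The field equations are $\mathsf{H}_1'=i\omega(\mathsf{H}+\mathsf{K})$, $i\omega\mathsf{H}_1=\mathsf{H}'-\mathsf{K}'$ and $2i\omega r[r\mathsf{K}'+\mathsf{K}-\mathsf{H}]=\ell(\ell+1)\mathsf{H}_1$. Up to $O(\omega^4)$ they give
\begin{gather}
\mathsf{H}=r^\ell(1-\kappa_\ell\Omega^2r^2),\quad
\mathsf{K}=\mathsf{H}+\frac{2\omega^2r^{\ell+2}}{(\ell+1)(\ell+2)},\nonumber\\
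\mathsf{H}_1=\frac{i\omega r^{\ell+1}}{\ell+1}\left(2-\lambda_\ell\Omega^2r^2\right).
\end{gather}
The same integral gives the total energy for $\ell=0$ and vanishes for $\ell=1$.

Consider a body at cylindrical radius $\varpi$ and height $z$, with speed $\beta=\Omega\varpi$ and Lorentz factor $\gamma$. In orthonormal components, a point mass contributes
\begin{align}
m\gamma(\psi_{tt}+\beta^2\psi_{\varphi\varphi})
=mw^\ell\left[1+b_\ell\beta^2-\kappa_\ell\Omega^2z^2\right].
\label{eq:mono}
\end{align}
A spin has the source
\begin{equation}
\tau^{\mu\nu}_{\rm dip}=\int d\tau\left[p^{(\mu}u^{\nu)}\delta^4-\partial_\sigma\big(S^{\sigma(\mu}u^{\nu)}\delta^4\big)\right].
\end{equation}
Here $S^{\mu\nu}=2Se_\varpi^{[\mu}e_\lambda^{\nu]}$, with $e_\lambda=\gamma(\beta e_t+e_\varphi)$. The hidden momentum $p=S\gamma^2\Omega\beta\,e_\lambda$ solves $dS^{\mu\nu}/d\tau=2p^{[\mu}u^{\nu]}$. The contraction with $\psi$ is $S$ times
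\begin{align}
&\gamma\Omega\,(\gamma^2\beta^2+\varpi\partial_\varpi)(\psi_{tt}+\psi_{\varphi\varphi})
+\frac{i\ell\,\psi_{t\varpi}}{\gamma\varpi}\nonumber\\
&\qquad-\gamma\Omega\,(\psi_{\varpi\varpi}-\psi_{\varphi\varphi})\nonumber\\
&=\Omega w^\ell\left[\frac{2\ell}{\ell+1}+d_\ell\beta^2-\frac{3\ell\lambda_\ell}{\ell+1}\Omega^2z^2\right].
\label{eq:dip}
\end{align}
We define $\tau_1$ by applying $\cos(a\partial_z)$ to the point-mass source and $\sin(a\partial_z)/(a\partial_z)$ to the spin source. For uniform motion this is the linearized Kerr source~\cite{Vines}. Any further covariant terms involve the acceleration, are proportional to $m_1m_2$, and are assigned to $\tau_{12}$. The two operators replace $z^2$ by $-a^2$ in Eq.~\eqref{eq:mono} and by $-a^2/3$ in Eq.~\eqref{eq:dip}. This gives Eq.~\eqref{eq:onebody}.

\noindent\textbf{\textit{Translation of the interaction moments}: }
Let $\Sigma=\tau_{12}^{00}+\tau_{12}^{ii}$ and $j^i=\tau_{12}^{0i}$. Through order $v^3$,
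\begin{equation}
I_\ell^{(12)}=\int w^\ell\left[\Sigma+\frac{4i\omega}{\ell+1}\,\bm x\cdot\bm j\right]d^3x .
\label{eq:I12}
\end{equation}
We need $\bm j$ only at order $v^2$, where it is independent of the velocities. The one-body energies are constant on a circular orbit, and $\partial_t\tau_{12}^{00}$ is of order $v^3$. Energy conservation therefore gives $\nabla\cdot\bm j=0$ at this order, so that $\int\bm j\cdot\nabla F=0$ for every polynomial $F$.

Write $j^w=\bm j\cdot\nabla w$, $C_k=\int w^k\bw\,j^w$, $D_k=\int w^kz\,j^z$ and $\tilde\sigma_k=i(C_k+2D_k)$. The choices $F=w^{k+1}$ and $F=\bw w^{k+1}$ give
\begin{equation}
\int w^kj^w=0,\qquad\int w^{k+1}j^{\bw}=-(k+1)C_k .
\label{eq:ids}
\end{equation}
Hence $\int w^\ell\bm x\cdot\bm j=-\frac12(\ell+1)C_\ell-\frac i2\tilde\sigma_\ell$. Since $\dot C_\ell=-i\omega C_\ell$, Eq.~\eqref{eq:I12} becomes
\begin{equation}
I_\ell^{(12)}=\tilde N_\ell+\frac{2\ell\Omega}{\ell+1}\tilde\sigma_\ell,\qquad
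\tilde N_\ell=\int w^\ell\Sigma+2\dot C_\ell .
\end{equation}
Using also $F=z^2w^k$, the current moment $J_{k+1}\equiv\int(\bm x\times\bm j)\cdot\nabla(zw^k)$ equals $(k+2)\tilde\sigma_k/2$.

We denote the values of $\tilde N_k$ and $\tilde\sigma_k$ in the primary's frame by $N_k$ and $\sigma_k$. By the first identity in Eq.~\eqref{eq:ids}, $C_k$ and $D_k$ transform under an in-plane translation like moments of a scalar density. Thus $\tilde\sigma_\ell=\sum_k\binom\ell kw_1^{\ell-k}\sigma_k$.

To first order in the primary's velocity $\bm v_1$, a boost adds $4\bm v_1\cdot\bm j$ to $\Sigma$. Length contraction and the shift of simultaneity are quadratic in velocities. By Eq.~\eqref{eq:ids}, the boost adds $-2\ell\dot w_1C_{\ell-1}$ to $\int w^\ell\Sigma$. The motion of the origin adds $+2\ell\dot w_1C_{\ell-1}$ to $2\dot C_\ell$. These two terms cancel, so $\tilde N_\ell=\sum_k\binom\ell kw_1^{\ell-k}N_k$. This proves Eq.~\eqref{eq:transfer}.

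\noindent\textbf{\textit{Perturbation of Kerr for $k\geq2$}: }
The linearized Einstein operator is self-adjoint. The amplitude radiated by a test mass into a mode therefore equals the change in its Lagrangian when Kerr is perturbed by the corresponding regular wave. We need the part bilinear in $m_1$ and the wave.

We use the standard PN potentials $U$, $U_i$, $\hat R_i$ and $\hat X$ [Eqs.~(3.16) and (3.17) of Ref.~\cite{HMK}, where $U$ is called $V$]. The relevant terms of the Lagrangian per unit mass are
\begin{equation}
-\tfrac12U^2+4\hat X+4U_iU_i-(8\hat R_i+4UU_i)\,\dot x^i .
\label{eq:Lpp}
\end{equation}
Let $(R,\vartheta)$ be oblate spheroidal coordinates, with $\varpi^2=(R^2+a^2)\sin^2\vartheta$ and $z=R\cos\vartheta$. The linearized Kerr field is
\begin{equation}
U=\frac{m_1R}{R^2+a^2\cos^2\vartheta},\quad \bm U=\frac{P}{\varpi}\bm e_\varphi,\quad P=\frac a2U\sin^2\vartheta .
\end{equation}
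The harmonic function $f=\frac i2m_1\arctan(a/R)$ satisfies $\varpi\partial_\varpi f=-iP$. Hence $U^w=2\partial_{\bw}f$ and $P=2iw\partial_wf$.

The wave has $\delta U=w^ke^{i\omega t}$ with $\omega=k\Omega$. We consider two vector potentials compatible with harmonic gauge, each with one nonzero component:
\begin{equation}
\text{(i)}\ \ \delta U^w=-\frac{i\omega w^{k+1}}{k+1},\qquad
\text{(ii)}\ \ \delta U^z=-i\omega zw^k .
\end{equation}
A wave couples to $\tau_{12}$ as $\int(\delta U\,\Sigma-4\,\delta\bm U\cdot\bm j)$. By Eq.~\eqref{eq:ids}, case (i) measures $N_k$ and case (ii) measures $N_k+2\omega\sigma_k$. To the required order, the bilinear field equations are
\begin{align}
\nabla^2\hat R_i&=-2\,\partial_j\delta U\,\partial_iU_j,\nonumber\\
\nabla^2\hat X&=2U_i\,\partial_t\partial_i\delta U-4\,\partial_iU_j\,\partial_j\delta U_i .
\end{align}
For harmonic $F$ one has $\nabla^2(w^nF)=4nw^{n-1}\partial_{\bw}F$. Direct substitution then verifies the solutions
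\begin{align}
\hat R_i&=-w^k\partial_if,\nonumber\\
\hat X_{\rm(i)}&=\omega w^k\left[if+\frac{P}{k+1}\right],\label{eq:sol}\\
\hat X_{\rm(ii)}&=\omega w^k\left[if+2iz\partial_zf+\frac{2P}{k+1}\right].\nonumber
\end{align}
The vector $\hat R_i$ has no azimuthal component and drops out of Eq.~\eqref{eq:Lpp}. The term $8\bm U\cdot\delta\bm U$ equals $4\omega Pw^k/(k+1)$ in case (i) and vanishes in case (ii). At $z=0$, both cases therefore give
\begin{equation}
w^k\left[-U-2\omega m_1\Theta+\frac{8\omega P}{k+1}-4\Omega P\right],
\end{equation}
with $U=m_1/R$ and $P=m_1a/(2R)$. Thus $\sigma_k=0$, and $N_k$ is the first line of Eq.~\eqref{eq:Nk}.

The solutions~\eqref{eq:sol} are analytic in $k$ and contain no branch decaying as $r^{-k-1}$. They are the ``source'' solutions in the standard split by analytic continuation~\cite{LCF,CDI}. One may add decaying homogeneous solutions, which are the induced multipoles. On dimensional grounds these scale as $m_1a^{k+\ell'}\eps^n/r^{\ell'+1}$, with $\ell'\geq k\geq2$ and $n=0,1$. The only such term below order $a^5$ is the static conservative quadrupole response, which vanishes for Kerr~\cite{LCF,CDI}.

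\noindent\textbf{\textit{The orbit}: }
We evaluate the conservative two-body action on circular worldlines with arbitrary $(w_1,w_2,\Omega)$. The free terms are $-m_i/\gamma_i$ and the Thomas-precession term $S\Omega(\gamma_1-1)$. Terms quadratic in the acceleration can be moved into the interaction by redefining the worldline.

By covariance, the interaction is $(\gamma_1\gamma_2)^{-1/2}$ times a scalar. This scalar depends on three invariants: $\rho$, $V$ and the primary's proper acceleration. At NLO it consists of an $m_1m_2$ term, at most linear in that acceleration, and of terms in $m_1^2m_2$ and $m_1m_2^2$. A covariant shift $\delta w_1=m_2\zeta(\rho,V)$ changes the coefficient of the acceleration at will. We use it to set this coefficient to zero. The shift only moves terms between $\tau_1$ and $\tau_{12}$, so Eq.~\eqref{eq:transfer} is unaffected.

The $m_1m_2$ and $m_1^2m_2$ terms then follow from the geodesic Lagrangian
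\begin{equation}
-m_2\sqrt{1-2m_1(1-\eps)^2/r-(r^2+a^2)\Omega^2},
\end{equation}
where $r=R+m_1$ is the Boyer-Lindquist radius. Its expansion is
\begin{equation}
m_2\left[-\frac1{\gamma_2}+\frac{\gamma_2m_1(1+V^2-2\eps)}{R}-\frac{m_1^2}{2R^2}\right].
\end{equation}
Calling the remaining term $-m_1m_2^2g/(2R^2)$, we obtain Eq.~\eqref{eq:lag}.

Varying $w_1$ and $w_2$ together gives
\begin{align}
&m_2w_2\left(1+\tfrac12\Omega^2w_2^2\right)+m_1w_1\left[1+\eps+\tfrac12(1+3\eps)\Omega^2w_1^2\right]\nonumber\\
&\qquad=\frac{m_1m_2(1+2\eps)(w_1+w_2)}{2R}.
\label{eq:cm}
\end{align}
For $m_2\to0$ this reads $m_1w_1(1+\eps)=-m_2\Lambda$, with
\begin{equation}
\Lambda=\rho\left[1+\tfrac12\Omega^2\rho^2-\frac{m_1(1+2\eps)}{2R}\right].
\label{eq:Lambda}
\end{equation}
The $m_2^2$ term of the stationary value of $\mathcal{L}$ is thus $-m_2^2[\Omega^2\Lambda^2/(1+\eps)+m_1^2g/R^2]/(2m_1)$. The redshift of the secondary is $-\partial\mathcal{L}/\partial m_2$ at fixed $\Omega$, $m_1$ and $S$~\cite{BBL}. Its first-order correction is therefore
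\begin{equation}
\frac{m_1}{m_2}\,\delta z=\frac{\Omega^2\Lambda^2}{1+\eps}+\frac{m_1^2g}{R^2},
\label{eq:dz}
\end{equation}
which determines $g$ at every order in spin.

Set $u=m_1/r$, $s=a^2/r^2$ and $e=a\sqrt{m_1/r^3}$, so that $\eps=e/(1+e)$ on a geodesic. Through $a^4$, Eq.~\eqref{eq:dz} equals
\begin{equation*}
u(1+s)(1-3e)+u^2\left[-2+8s+8s^2+e(2-24s)+g\right].
\end{equation*}
Equations~(3.4)--(3.7) of Ref.~\cite{BDG} give
\begin{equation*}
u(1+s)(1-3e)+u^2\left[-1+10s+7s^2-e(3+30s)\right].
\end{equation*}
The leading terms agree, and the $u^2$ terms give the function $g$ quoted in the main text.

At general mass ratio, Eq.~\eqref{eq:cm} gives Eq.~\eqref{eq:w2}. We eliminate $w_1+w_2$ and use units $r_0=1$. Up to a constant, $\mathcal{L}/(\nu Mv^2)$ becomes
\begin{equation*}
\frac{\mu\rho^2}{2}+\frac{1-2\eps}{R}+v^2\left[\frac{B_1\rho^4}{8}+\frac{B_2\rho^2}{R}-\frac{X+yg}{2R^2}\right],
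\end{equation*}
where
\begin{gather*}
\mu=\frac{1+\eps}{1+X\eps},\qquad B_1=1-3\nu+\eps(3y^3+4\nu\delta),\\
B_2=\tfrac12(3+\nu)-\eps\left(1-\nu+\tfrac12\nu\delta\right).
\end{gather*}
Its stationary point is $R=\bar R-v^2Q/(3\mu)$, where $\bar R^3=(1-2\eps)/\mu$ and $Q$ is the $R$ derivative of the square bracket at $\bar R$. Expanding $\rho^2=R^2+\alpha^2$ gives Eq.~\eqref{eq:rho}.

\noindent\textbf{\textit{The moments with $k=0$ and $k=1$}: }
We work in the limit $m_2\to0$, where $\Omega^2R^3=m_1(1-2\eps)$ through order $v$. The geodesic energy and angular momentum per unit mass are $1+\Omega^2\rho^2/2-m_1/R$ and $\Omega\rho^2-2m_1a/R$. Subtracting the one-body parts leaves
\begin{equation}
\frac{N_0}{m_1m_2}=-\frac1R-\frac{(1-2\eps)\rho^2}{R^3},\quad
\frac{\sigma_0}{m_1m_2}=-\frac{2a}{R}.
\end{equation}

For $\sigma_1$ we use the current quadrupole $J_2=\frac12\int\tau^{\mu\nu}\psi_{\mu\nu}$. With $\bm Y=\nabla(zw)\times\bm x$, the odd-parity Regge-Wheeler solution is
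\begin{equation*}
\psi_{0i}=\left(1-\tfrac{3}{28}\Omega^2r^2\right)Y_i,\qquad \psi_{ij}=\tfrac i2\Omega\,x_{(i}Y_{j)},
\end{equation*}
times $e^{i\Omega t}$. To first order in $w_1$, the primary's point-mass source contributes $-m_1\Omega z^2w_1$. Its spin source contributes $\frac12Sw_1(3-\frac{33}{14}\Omega^2z^2)$. We replace $z^2$ as before. Equation~\eqref{eq:Lambda} gives $m_1w_1=-m_2\rho(1-\eps+\frac32\eps^2)$ through $v^2$, so
\begin{equation}
J_2=m_2\left[\Omega\rho^3-\tfrac32a\rho\left(1-\tfrac13\eps+\tfrac{23}{21}\eps^2\right)\right]+\tfrac32\sigma_1 .
\end{equation}
Through cubic order in spin, the square bracket divided by $r_0^2$ is
\begin{equation*}
-\tfrac32\alpha-\tfrac34\alpha^3+v(1+3\alpha^2)-v^2\left(\tfrac12\alpha+\tfrac{299}{84}\alpha^3\right).
\end{equation*}
This is exactly $v\hat h_{21}$ as given by Eqs.~(24), (25) and (29b) of Ref.~\cite{Pan}. Since $\sigma_1$ is odd in $a$, it vanishes through $a^4$. At higher orders, Eq.~\eqref{eq:sol} with $k=1$ again gives zero, up to homogeneous solutions. The dipole among these is of order $a^3$ and has just been excluded. The others are induced multipoles with $\ell'\geq3$, which start at $a^5$.

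Finally, we impose $I_1=0$. With $E_1=1+\eps+\eps^2/2+\eps^3/6$, $b_1=1$ and Eq.~\eqref{eq:Lambda}, this gives
\begin{equation}
\frac{N_1}{m_1m_2}=-\frac{\rho}{R}\left(1+\frac{\eps a^2}{3R^2}\right),
\end{equation}
which completes Eq.~\eqref{eq:Nk}. As a check, the condition $I_1=0$ computed from Eq.~\eqref{eq:main} reduces to Eq.~\eqref{eq:cm} at every mass ratio, although it was imposed only for $m_2\to0$.

\end{document}
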